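# A short proof of Kwaśnicki's theorem on boundary traces of shift-invariant diffusions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kwaśnicki proved that the boundary traces of shift-invariant diffusions in a half-plane are exactly the Lévy processes with completely monotone jumps, and that a regular diffusion is determined by its trace. His proof rests on the Eckhardt–Kostenko theorem for indefinite strings, and through it on de Branges' theory of Hilbert spaces of entire functions. We prove the whole theorem, including uniqueness, from textbook stochastic calculus and complex analysis. No inverse spectral theorem, operator theory or de Branges space is used.

## 1. Introduction

### The theorem

Let $0<R\le\infty$. A *shift-invariant diffusion* is a continuous strong Markov process $(X,Y)$ in $\mathbb R\times[0,R)$ such that:

- its family of laws is invariant under horizontal translations;
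- if its lifetime is finite, then $Y$ tends to $R$ at the lifetime;
- $Y$ can reach every level from every other level.

The last condition is the standing assumption of [K23, §3]. Its author notes in [K26, §1] that it was left out of Definition 1.1 of [K23] by mistake.

The diffusion is *regular* if $Y$ is Brownian motion reflected at $0$ and killed at $R$, and $X$ is a local martingale up to the lifetime.

Start the process at $(0,0)$, and let $L$ be the local time of $Y$ at $0$. The *trace* is $Z_s=X(L^{-1}_s)$, where $L^{-1}$ is the right-continuous inverse. A possibly killed Lévy process has *completely monotone jumps* if its Lévy measure has a density $\nu$ such that $\nu(x)$ and $\nu(-x)$ are completely monotone on $(0,\infty)$.

**Theorem 1** ([K23, Theorem 1.2]). *The trace of a shift-invariant diffusion is a Lévy process with completely monotone jumps. Conversely, every Lévy process with completely monotone jumps is equal in law to the trace of a regular shift-invariant diffusion, and this diffusion is unique in law.*

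This class of Lévy processes is invariant under linear changes of time, so any fixed normalisation of $L$ gives the same theorem.

### Earlier proofs

The symmetric case is a form of Krein's theorem on strings; see [DM, KW]. The general case is proved in [K23] through the following chain.

1. Structure theorems of Çinlar [Ç] and Tanaka [T] describe the diffusion by coefficients.
2. Itô calculus reduces the problem to [K22, Theorem 2.1], a reformulation of the inverse spectral theorem of Eckhardt and Kostenko [EK].
3. That theorem is deduced from de Branges' inverse spectral theorem for canonical systems.
4. The uniqueness part of de Branges' theorem rests on the theory of de Branges spaces and their ordering theorem [dB, Theorem 35].

The simplest accounts of step 4 that I know are [Ro, Re], and both follow this route. Uniqueness proofs without de Branges spaces exist for more regular coefficients, for example [Be, BBW]. I know of none in the generality needed here.

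### What is new

The new contribution is the proof, above all the uniqueness argument in Section 6. It compares two candidate diffusions at the same height $y$, where their Green functions have the same value $y(1-y/R)$ at spectral parameter $0$. This gives two explicit entire functions. A short growth lemma, proved in Section 7, shows that one of them vanishes, and uniqueness follows.

These two sections replace all of the following:

- the self-adjoint realisation and its eigenfunction expansion;
- the passage to canonical systems and the treatment of their indivisible intervals;
- de Branges spaces and the ordering theorem;
- Krein's theorem on entire functions of bounded type.

In addition, a hitting-time argument replaces the theorems of Çinlar and Tanaka.

Several ideas are borrowed. The martingale in Lemma 3 is essentially that of [K23]. Section 5 follows the classical scheme of continued fractions and compactness, due to Stieltjes and Krein; for the rational case see [KL]. Mixed products of solutions of two equations appear in Bennewitz's proof of the Borg–Marchenko theorem [Be]. Green functions normalised at $0$ appear, together with the ordering theorem, in [E]. Lemma 7 is a variant of the lemma on two entire functions that de Branges uses for his ordering theorem, and our pair of functions is modelled on his. We prove that lemma by the planar Alt–Caffarelli–Friedman computation [ACF], a form of Carleman's method.

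## 2. Standard facts

Throughout, a *ray* is a half-line from $0$ that is not contained in $\mathbb R$, and $K$ denotes various constants. We use the following form of the Phragmén–Lindelöf and Liouville theorems.

**(PL)** An entire function of exponential type that tends to $0$ along every ray is identically zero.

A *Pick function* is a holomorphic function $m$ on the upper half-plane $\mathbb C_+$ with $\operatorname{Im}m\ge0$. It has no zeros unless it vanishes identically. By Vitali's theorem, Pick functions that converge on $i(0,\infty)$ converge on $\mathbb C_+$ to a Pick function. Pick functions are exactly the functions

$$
m(z)=\alpha z+\beta-\frac{\gamma}{z}+\int\Big(\frac1{\lambda-z}-\frac{\lambda}{1+\lambda^2}\Big)\mu(d\lambda),\tag{1}
$$

where $\alpha,\gamma\ge0$, $\beta\in\mathbb R$, and $\mu\ge 0$ is a measure on $\mathbb R\setminus\{0\}$ with $\int(1+\lambda^2)^{-1}d\mu<\infty$. We use (1) to extend $m$ to $\mathbb C\setminus\mathbb R$. It gives at once:

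- $-zm(z)\to\gamma$ as $z=i\xi\to0$, and $\xi\operatorname{Im}m(i\xi)\ge\gamma$ for $\xi>0$;
- $m(z)/z\to\alpha$ as $z\to\infty$ non-tangentially;
- $|m(z)|\le K(1+|z|^2)/|\operatorname{Im}z|$.

We need one more consequence. *If $N$ is a Pick function and $N(z)/z\to\kappa\in\mathbb R$ as $z=i\xi\to0$, then*

$$
\frac{N(z)}z=\kappa+z\int\frac{\sigma(d\lambda)}{\lambda-z}\qquad\text{with }\sigma\ge0,\quad\sigma(\mathbb R)\le\kappa.\tag{2}
$$

Indeed, write $N$ in the form (1). Then $\gamma=0$, and $\operatorname{Im}N(i\xi)/\xi=\alpha+\int(\lambda^2+\xi^2)^{-1}d\mu$. So $\sigma=\lambda^{-2}\mu$ has mass $\kappa-\alpha$. Since $N(i\xi)\to0$, formula (1) becomes $N(z)=\alpha z+z\int\lambda(\lambda-z)^{-1}d\sigma$, which is (2).

Finally, we recall the link with Lévy processes, which goes back to Rogers [Rg]. The Lévy–Khintchine formula says that $\mathbb Ee^{zZ_s}=e^{s\Lambda(z)}$ for $z\in i\mathbb R$, where killed paths contribute $0$ and the *exponent* is

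$$
\Lambda(z)=\alpha z^2+\beta z-\gamma+\int(e^{zx}-1-z\sin x)\,\nu(dx).
$$

By Bernstein's theorem, the jumps are completely monotone exactly when

$$
\nu(x)=\int_{\{\lambda x>0\}}|\lambda|e^{-\lambda x}\mu(d\lambda)
$$

for some $\mu\ge0$. The condition $\int(1\wedge x^2)\,d\nu<\infty$ then becomes $\int(1+\lambda^2)^{-1}d\mu<\infty$. Integrating in $x$ gives $\Lambda(z)=zm(z)$, with $m$ as in (1). Thus *the exponents of Lévy processes with completely monotone jumps are exactly the functions $zm(z)$ with $m$ Pick*, and $\gamma$ is the killing rate.

## 3. From diffusions to coefficients

By shift invariance, $Y$ is a one-dimensional diffusion in the filtration of $(X,Y)$. A change of scale and a time change by a strictly increasing continuous additive functional turn it into Brownian motion, reflected at $0$ and killed at a new level $R\le\infty$ [IM, Chapter 5]. Applied to the pair, these operations preserve the strong Markov property and shift invariance. They change the trace at most by a constant time factor. So we assume from now on that $Y$ is such a Brownian motion.

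Write $Y=Y_0+B+L$, where $B$ is a standard Brownian motion. This fixes the normalisation of $L$. Let $T_r$ be the hitting time of $r$ by $Y$, with $T_\infty=\infty$. All processes are considered before $T_R$.

The strong Markov property at the times $L^{-1}_s$ and shift invariance show that $Z$ is a Lévy process. Its lifetime $L(T_R)$ has mean $R$, so its killing rate is $1/R$.

Let $\ell_t^y$ be the continuous occupation density of $Y$, so that $\ell^0=2L$. For a locally finite measure $\rho$ on $[0,R)$, put $A^\rho_t=\int\ell^y_t\,\rho(dy)$. Then $A^{dy}_t=t$ and $dA^{h\rho}=h(Y)\,dA^\rho$. The Itô–Tanaka formula [RY, §VI.1] reads

$$
dv(Y)=v'(Y)\,dB+v'(0)\,dL+\tfrac12\,dA^\rho\qquad\text{if }v'(y)=v'(0)+\rho[0,y).\tag{3}
$$

A *string* is a triple $(R,a,b)$, where $a\ge0$ is a locally finite measure on $[0,R)$ and $b\in L^2_{\rm loc}[0,R)$ is real. We always write $c=a+b^2\,dy$.

**Lemma 2.**

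1. *There is a continuous function $\tau$ with $\tau(0)=0$ such that $(X-\tau(Y),Y)$ is regular. It has the same trace as $(X,Y)$.*
2. *For every regular diffusion there is a string such that*
$$
d\langle X\rangle=dA^c,\qquad d\langle X,B\rangle=b(Y)\,dt.\tag{4}
$$
3. *For every string, exactly one regular diffusion, in law, satisfies (4).*

*Proof.* Let $H$ be a continuous additive functional of $(X,Y)$, possibly signed, that is unchanged by horizontal translations. Its law depends only on the starting height, which we show as a superscript. We claim that

> $v(y)=\mathbb E^0H(T_y)$ is finite and continuous, and $H-v(Y)$ stopped at $T_r$ is a martingale for each $r<R$.

Let $H^*=\sup_{t\le T_r}|H_t|$, and choose $K$ with $\mathbb P^0(2H^*\ge K)\le\frac12$. Started at $0$, the process $Y$ visits every $y\le r$ by time $T_r$. Hence $\mathbb P^y(H^*\ge K)\le\frac12$ for all $y\le r$. Iterating with the strong Markov property gives $\mathbb P^y(H^*\ge nK)\le2^{-n}$.

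So $v$ is finite. It is continuous by dominated convergence, because $T_{y'}\to T_y$ almost surely as $y'\to y$. Finally, $\mathbb E^yH(T_r)=v(r)-v(y)$, and so

$$
\mathbb E[H(T_r)\mid\mathcal F_{t\wedge T_r}]=H_{t\wedge T_r}+v(r)-v(Y_{t\wedge T_r}).
$$

This proves the claim.

(1) Take $H=X-X_0$ and $\tau=v$.

(2) Suppose that $H$ is nondecreasing. Then $v$ is nondecreasing, and it is convex by optional stopping at exit times from intervals. Extend $v$ by $0$ to the left of $0$. By (3), $H-\frac12A^{v''}$ is a continuous local martingale of finite variation. Hence $H=\frac12A^{v''}$.

Apply this to $H=\langle X+kB\rangle$ for $k\in\mathbb R$. The function $v$ is quadratic in $k$, with leading coefficient $\mathbb E^0T_y=y^2$. We obtain a measure $c$ and a signed measure $e$ with

$$
\langle X\rangle=A^c,\qquad\langle X,B\rangle=A^e,\qquad c+2ke+k^2\,dy\ge0\quad\text{for all }k.
$$

The singular part of this inequality forces $e=b\,dy$ for some function $b$. Its absolutely continuous part gives $c\ge b^2\,dy$. Put $a=c-b^2\,dy$.

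(3) Under (4), the local martingale $X-X_0-\int b(Y)\,dB$ has bracket $A^a$ and is orthogonal to $B$. Knight's theorem [RY, §V.1] says that orthogonal continuous local martingales are independent Brownian motions evaluated at their brackets, possibly on an enlarged space. Thus, up to each $T_r$ with $r<R$,

$$
X_t=X_0+W(A^a_t)+\int_0^tb(Y)\,dB,\tag{5}
$$

where $W$ is a Brownian motion independent of $B$. Since $Y$ is a function of $Y_0$ and $B$, this determines the law.

Conversely, for independent $W$ and $B$, formula (5) defines a continuous local martingale satisfying (4), and shift invariance is clear. Let $T$ be a stopping time of $(X,Y)$. Given $W$, it is a stopping time of $B$. Given $B$, the time $A^a_T$ is a stopping time of $W$. So the increments of $B$ after $T$ and of $W$ after $A^a_T$ are independent Brownian motions, independent of the past. Since $A^a$ and the integral are additive, the strong Markov property follows. ∎

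We may therefore speak of the trace of a string.

## 4. The exponent of the trace

Fix a string. For $z\in\mathbb C$, consider the system

$$
df=z(bf+g)\,dy,\qquad dg=-zb(bf+g)\,dy-zf\,da,\tag{6}
$$

understood as integral equations over $[0,y)$. Thus $f$ is locally absolutely continuous, and $g$ is left-continuous and locally of bounded variation.

Picard iteration gives a unique solution for each initial value. For a fixed initial value it is entire in $z$, it is real when $z$ and the initial value are real, and

$$
|f(y)|+|g(y)|\le\big(|f(0)|+|g(0)|\big)\exp\Big(|z|\,a[0,y)+|z|\int_0^y(1+|b|)^2\Big).\tag{7}
$$

The product rule has no jump terms here, because $f$ is continuous. It shows that the Wronskian $f_1g_2-g_1f_2$ of two solutions is constant, and that

$$
d\operatorname{Im}(g\bar f)=-\operatorname{Im}z\,\big(|bf+g|^2dy+|f|^2da\big).\tag{8}
$$

Let $(C,\tilde C)$ and $(S,\tilde S)$ be the solutions with initial values $(1,0)$ and $(0,1)$. Put $u=S/z$. This function is entire in $z$, of exponential type, and equal to $y$ at $z=0$.

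**Lemma 3.** *Let $z\in i\mathbb R$ and $0<r\le R$. Let $(f,g)$ solve (6), with $f(0)=1$ and $f$ bounded on $[0,r)$. If $r<\infty$, assume also that $f(r-)=0$. Then*

$$
\mathbb E\big[e^{zZ_s};\,s<L(T_r)\big]=e^{szg(0)}.
$$

*Proof.* Put $\varphi(y)=f(y)\exp(-z\int_0^yb)$, so that $|\varphi|=|f|$. By (6),

$$
\varphi'(y)=zg(y)\exp\Big(-z\int_0^yb\Big),\qquad d\varphi'=-z^2\varphi\,dc-2zb\varphi'\,dy.
$$

By (3) and (4), the finite variation part of $d(e^{zX}\varphi(Y))$ is

$$
e^{zX}\Big(zg(0)\,dL+\tfrac12dA^{d\varphi'}+\tfrac12z^2\varphi(Y)\,dA^c+z(b\varphi')(Y)\,dt\Big)=zg(0)e^{zX}dL.
$$

Since $\varphi(Y)=1$ on the support of $dL$, the process $e^{zX-zg(0)L}\varphi(Y)$ is a local martingale. It starts at $1$ and is bounded up to the finite time $L_s^{-1}\wedge T_r$. If $r<\infty$, it tends to $0$ at $T_r$. Optional stopping gives the result. ∎

**Definition.** Let $m$ be a Pick function, written as in (1). The solution of (6) with initial value $(1,m(z))$ is the *Weyl solution*. The string *fits* $m$ if $R=1/\gamma$, with $1/0=\infty$, and the Weyl solution satisfies

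$$
\operatorname{Im}(g\bar f)\ge0\qquad\text{for all }y\in[0,R),\ z\in\mathbb C_+.
$$

**Lemma 4.** *Suppose that the string fits $m$. Let $(f,g)$ be the Weyl solution, and let $0<y<R$.*

1. *$Sf$ is a Pick function of $z$, and $Sf/z\to y(1-\gamma y)>0$ as $z=i\xi\to0$. In particular, $S$ and $f$ have no zeros in $\mathbb C_+$.*
2. *$w=g/f$ is a Pick function of $z$, and*
$$
f(y)=\exp\Big(z\int_0^y(b+w)\Big),\qquad w(y)=m-z\,a[0,y)-z\int_0^y(b+w)^2.\tag{9}
$$
3. *The trace has exponent $zm(z)$.*

*Proof.* (1) The Wronskian $f\tilde S-gS$ equals $1$. Multiplying $Sf$ by its conjugate gives

$$
\operatorname{Im}(Sf)=|S|^2\operatorname{Im}(g\bar f)-|f|^2\operatorname{Im}(\tilde S\bar S).
$$

This is nonnegative, because $\operatorname{Im}(\tilde S\bar S)\le0$ by (8). As $z=i\xi\to0$, we have $S/z\to y$ and $f=C+zm\,u\to1-\gamma y$.

(2) We have $\operatorname{Im}w=\operatorname{Im}(g\bar f)/|f|^2\ge0$. Formula (9) follows from (6) and the quotient rule.

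(3) As $z=i\xi\to0$, we have $zg=z\tilde C+zm\tilde S\to-\gamma$, and hence $-zw\to\gamma/(1-\gamma y)$. Since $w$ is a Pick function, $\xi\operatorname{Im}w(y,i\xi)\ge\gamma/(1-\gamma y)$ for every $\xi>0$. By (9), $|f(y,i\xi)|\le1-\gamma y$. So Lemma 3 applies with $r=R$. The case $\xi<0$ follows by conjugation. ∎

**Proposition 5.** *Every string fits some Pick function.*

*Proof.* Let $0<r<R$ and $z\in\mathbb C_+$. If $S(r)=0$, then (8) gives $bS+\tilde S=0$ almost everywhere on $(0,r)$. Then (6) gives $S=0$ and $\tilde S=1$ there, a contradiction. So $m_r=-C(r)/S(r)$ is holomorphic on $\mathbb C_+$.

The solution with initial value $(1,m_r)$ has $f(r)=0$. By (8), it satisfies $\operatorname{Im}(g\bar f)\ge0$ on $[0,r]$. Taking $y=0$ shows that $m_r$ is a Pick function.

Let $\Lambda$ be the exponent of the trace, and let $z\in i(0,\infty)$. By Lemma 3, $e^{szm_r(z)}\to e^{s\Lambda(z)}$ boundedly as $r\uparrow R$, for all $s\ge0$. Integrating against $e^{-s}ds$ shows that $zm_r(z)\to\Lambda(z)$. Hence $m_r$ converges on $\mathbb C_+$ to a Pick function $m$, whose coefficient $\gamma$ equals $-\Lambda(0)=1/R$. The inequality $\operatorname{Im}(g\bar f)\ge0$ passes to the limit. ∎

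Lemma 2, Proposition 5 and Lemma 4(3) prove the first half of Theorem 1. They also show that a string fits $m$ if and only if its trace has exponent $zm(z)$. So the second half of Theorem 1 follows from the next statement, proved in Sections 5–7.

**Theorem 6.** *Every Pick function is fitted by exactly one string.*

## 5. Existence

**Rational functions.** Suppose first that $\gamma=0$ and $\mu$ has finite support. It suffices to find $a$ and $b$ on $[0,\infty)$ for which the second equation in (9) has a locally bounded solution with $\operatorname{Im}w\ge0$. The first equation in (9) and $g=wf$ then give the Weyl solution.

We use induction on the degree of the rational function $m$. Write $m(z)=\alpha z-b_0+n(z)$ with $n(\infty)=0$. If $n=0$, take $a=\alpha\delta_0$ and $b=b_0$, so that $w=-b_0$ for $y>0$.

Otherwise, (1) applied to $-1/n$ gives $-1/n(z)=lz+k(z)$. Here $l>0$, and $k$ is a real rational Pick function of degree $\deg n-1$. It does not vanish at $0$, because $n$ has no pole there. On $[0,l)$ take $a=\alpha\delta_0$ and $b=b_0$. The solution is the Pick function

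$$
w(y,z)=-b_0-\frac1{(l-y)z+k(z)},\qquad0<y\le l.
$$

The function $w(l,\cdot)=-b_0-1/k$ is of the same kind as $m$ and has smaller degree. Continue on $[l,\infty)$ with its string.

**A uniform bound.** Now let $m$ be any Pick function, and put $R=1/\gamma$. Formula (1) can be written as

$$
m(z)=\alpha z+\beta+\int\frac{1+\lambda z}{\lambda-z}\,\rho(d\lambda)
$$

with a finite measure $\rho$ on $\mathbb R$. Approximate $\rho$ weakly by finitely supported measures on $\mathbb R\setminus\{0\}$. This gives functions $m_n\to m$ of the kind just treated, fitted by strings $(\infty,a_n,b_n)$.

We claim that $\sup_nc_n[0,r)<\infty$ for each $r<R$. Since $\xi\operatorname{Im}m(i\xi)\to\gamma<1/r$ as $\xi\to0$, we can fix $\xi>0$ and $0<\theta<1/r$ with $\xi\operatorname{Im}m_n(i\xi)\le\theta$ for all large $n$. At $z=i\xi$, write $\xi(b_n+w_n)=q+ip$ with $q$ real and $p\ge0$. The imaginary part of (9) gives

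$$
p(y)+\int_0^yq^2+\xi^2a_n[0,y)\le P(y):=\theta+\int_0^yp^2 .
$$

Thus $P'=p^2\le P^2$, so $P(r)\le\theta/(1-\theta r)$. This bounds $a_n[0,r)$ and $\int_0^r|b_n+w_n|^2$ uniformly in $n$. By (9), the functions $w_n$ are uniformly bounded on $[0,r]$. Hence $b_n$ is bounded in $L^2(0,r)$, which proves the claim.

**The limit.** Along a subsequence, $c_n\to c$ vaguely on $[0,R)$, and $b_n\to b$ weakly in $L^2(0,r)$ for each $r<R$. By weak lower semicontinuity, $a:=c-b^2dy\ge0$.

Fix $z\in\mathbb C_+$. The Weyl solutions satisfy

$$
f_n(y)=1+z\int_0^y(b_nf_n+g_n),\qquad g_n(y)=m_n(z)-z\int_{[0,y)}f_n\,dc_n-z\int_0^yb_ng_n .
$$

On each $[0,r]$ with $r<R$, they are uniformly bounded by (7). So the $f_n$ are equicontinuous and the $g_n$ have uniformly bounded variation. By the Arzelà–Ascoli and Helly theorems, along a further subsequence $f_n\to f$ locally uniformly and $g_n\to g$ pointwise.

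Both equations, and the inequality $\operatorname{Im}(g_n\bar f_n)\ge0$, pass to the limit at every $y$ that is not an atom of $c$. After changing $g$ on a countable set, $(f,g)$ is therefore the Weyl solution of $(R,a,b)$. The inequality holds everywhere by left-continuity. So $(R,a,b)$ fits $m$. ∎

## 6. Uniqueness

We use the following lemma, proved in Section 7.

**Lemma 7.** *Let $\Phi_1,\Phi_2$ be entire functions of exponential type such that*

$$
\min(|\Phi_1(z)|,|\Phi_2(z)|)\le K/|\operatorname{Im}z|.
$$

*Suppose that one of them satisfies $\log^+|\Phi_j(z)|=o(|z|)$ along every ray. Then $\Phi_1\equiv0$ or $\Phi_2\equiv0$.*

Let two strings, indexed by $j=1,2$, fit the same function $m$, written as in (1). Both have $R=1/\gamma$. Fix $y\in(0,R)$, and regard $u_j$ and $f_j=C_j+zm\,u_j$ at this height as functions of $z\in\mathbb C\setminus\mathbb R$. They commute with complex conjugation. Put

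$$
\kappa=y(1-\gamma y),\qquad G_{jk}=u_jf_k .
$$

By Lemma 4(1), these functions have no non-real zeros. Clearly

$$
G_{12}G_{21}=G_{11}G_{22}.\tag{10}
$$

We will show that $G_{12}=G_{21}$.

**Step 1: two entire functions.** We have

$$
\frac{G_{jk}-\kappa}{z}=u_ju_k\Big(m+\frac\gamma z\Big)+\frac{u_j(C_k-\gamma u_k)-\kappa}{z}.\tag{11}
$$

The last term is entire of exponential type, since its numerator vanishes at $0$. For any entire $h$, the quotient $(h(z)-h(\lambda))/(\lambda-z)$ is entire in both variables. Taking $h=u_ju_k$ and using (1), we see that

$$
\frac{G_{jk}(z)-\kappa}z-\int_I\frac{u_j(\lambda)u_k(\lambda)}{\lambda-z}\,\mu(d\lambda)\quad\text{extends holomorphically across }I\tag{12}
$$

for every bounded open interval $I$.

By Lemma 4(1), the function $G_{jj}$ has the form (2). Comparing with (12) and applying the Stieltjes inversion formula identifies its measure $\sigma$ as $u_j^2\mu$. Thus

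$$
G_{jj}(z)=\kappa+z\int\frac{u_j^2\,d\mu}{\lambda-z},\qquad\int u_j^2\,d\mu\le\kappa.\tag{13}
$$

In particular $\int|u_1u_2|\,d\mu\le\kappa$, and we may define

$$
G(z)=\kappa+z\int\frac{u_1u_2\,d\mu}{\lambda-z},\qquad\Phi_1=\frac{G_{12}-G}z,\qquad\Phi_2=\frac{G_{21}-G}z.
$$

By (12), $\Phi_1$ and $\Phi_2$ are entire. Moreover,

$$
|G|,\ |G_{11}|,\ |G_{22}|\le2\kappa|z|/|\operatorname{Im}z|.\tag{14}
$$

By (10), the smaller of $|G_{12}|$ and $|G_{21}|$ obeys the same bound. Hence

$$
\min(|\Phi_1|,|\Phi_2|)\le4\kappa/|\operatorname{Im}z|.
$$

**Step 2: their growth.** By (11), $|\operatorname{Im}z|\,|\Phi_j(z)|\le Ke^{K|z|}$. On the circle $|z|=r$ we have $|z^2-r^2|=2r|\operatorname{Im}z|$. The maximum principle for $(z^2-r^2)\Phi_j(z)$ therefore gives $|\Phi_j(z)|\le3Ke^{Kr}/r$ for $|z|\le r/2$. So $\Phi_j$ is of exponential type.

Next, (8) gives $\int_0^y|b_jf_j+g_j|^2\le\operatorname{Im}m/\operatorname{Im}z$. By (6) and the Cauchy–Schwarz inequality,

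$$
|f_j|\le1+|z|\sqrt{y\operatorname{Im}m/\operatorname{Im}z}\le K|z|^2\qquad\text{for }\operatorname{Im}z>1 .
$$

Thus $\log(K|z|^2/|f_j|)$ is a nonnegative harmonic function in this half-plane. It is therefore the imaginary part of a Pick function of $z-i$. Hence there are constants $\alpha_j$ such that

$$
\log|f_j(z)|=-\alpha_j|\operatorname{Im}z|+o(|z|)\quad\text{along every ray.}
$$

If $\alpha_2\ge\alpha_1$, then $G_{12}=G_{11}f_2/f_1$ and (14) give $\log^+|\Phi_1|=o(|z|)$ along every ray. Otherwise the same holds for $\Phi_2$.

**Step 3: both vanish.** By Lemma 7, one of the two functions vanishes. By symmetry we may assume that $\Phi_1=0$, that is, $G_{12}=G$. Put $\delta=\kappa-\int u_1u_2\,d\mu$.

*Suppose that $\delta=0$.* By (13), $\int(u_1-u_2)^2d\mu\le2\delta=0$. Hence $G_{11}=G_{22}=G$, and (10) gives $G_{21}=G$.

*Suppose that $\delta\ne0$.* By dominated convergence, $G\to\delta$ along every ray. By (14), $G_{21}=G_{11}G_{22}/G$ stays bounded as $z\to\infty$ along every ray. So $\Phi_2\to0$ along every ray, and (PL) gives $\Phi_2=0$.

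In both cases $G_{12}=G_{21}$.

**Step 4: the strings coincide.** Fix $z=i$ and let $y$ vary. We have shown that $u_1/f_1=u_2/f_2$ on $(0,R)$. By (6) and the Wronskian identity, $(u_j/f_j)'=1/f_j^2$. So $f_1^2=f_2^2$. Both functions are continuous, have no zeros and start at $1$, so $f_1=f_2$.

The first equation in (9) now gives $b_1+w_1=b_2+w_2$ almost everywhere. The second then gives

$$
b_1(y)-b_2(y)=w_2(y)-w_1(y)=i\big(a_1[0,y)-a_2[0,y)\big)\quad\text{for almost every }y.
$$

The left side is real and the right side is imaginary, so both vanish. Hence $b_1=b_2$ almost everywhere and $a_1=a_2$. ∎

## 7. Proof of Lemma 7

We may take $K=1$. If one function is a nonzero constant, the other tends to $0$ along every ray and vanishes by (PL). So suppose that both are nonconstant. We derive a contradiction.

The functions $v_j=\log^+|\Phi_j|$ are nonconstant, locally Lipschitz and subharmonic. Thus $\int\nabla v_j\cdot\nabla\phi\le0$ for every compactly supported Lipschitz function $\phi\ge0$. Put

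$$
D_j(r)=\int_{|z|<r}|\nabla v_j|^2 .
$$

This function is locally absolutely continuous, and it is positive for large $r$.

**Upper bound.** Take $\phi=\eta^2v_j$, where the radial cutoff $\eta$ decreases linearly from $1$ at radius $r$ to $0$ at radius $2r$. The Cauchy–Schwarz inequality gives

$$
D_j(r)\le\frac4{r^2}\int_{|z|<2r}v_j^2=4r^2\int_{|z|<2}\Big(\frac{v_j(rz)}r\Big)^2 .
$$

This is $O(r^2)$ for both $j$, by exponential type. For one $j$ it is $o(r^2)$, by dominated convergence. Hence

$$
D_1(r)D_2(r)=o(r^4).\tag{15}
$$

**Lower bound.** Let $l_j$ be the length of the part of the circle $|z|=r$ where $v_j>0$. By the maximum principle, $l_j>0$ for large $r$. The two parts can overlap only where $|\operatorname{Im}z|<1$, a set of length $4r\arcsin(1/r)\le2\pi$. Therefore

$$
l_1+l_2\le2\pi(r+1).
$$

Let $\|\cdot\|$ be the $L^2$ norm on the circle, and let $\partial_s$ be the derivative in arc length. Take $\phi=\eta v_j$, with radial cutoffs $\eta$ tending to the indicator function of the disc. For almost every $r$ this gives

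$$
D_j(r)\le\int_{|z|=r}v_j\,\partial_rv_j\le\|v_j\|\,\|\partial_rv_j\|.
$$

If $v_j$ has a zero on the circle, Wirtinger's inequality on each arc of $\{v_j>0\}$ gives $\|v_j\|\le(l_j/\pi)\|\partial_sv_j\|$. In that case

$$
D_j(r)\le\frac{l_j}{2\pi}\big(\|\partial_sv_j\|^2+\|\partial_rv_j\|^2\big)=\frac{l_j}{2\pi}D_j'(r).\tag{16}
$$

If both $v_1$ and $v_2$ have zeros on the circle, then

$$
(\log D_1D_2)'\ge\frac{2\pi}{l_1}+\frac{2\pi}{l_2}\ge\frac{8\pi}{l_1+l_2}\ge\frac4{r+1}.
$$

If one of them, say $v_1$, has no zero, then $l_2\le2\pi$. So (16) applies to $v_2$, and $(\log D_1D_2)'\ge1\ge4/(r+1)$ for $r\ge3$.

The same differential inequality thus holds for almost every large $r$. Integrating it gives $D_1D_2\ge\varepsilon r^4$ for some $\varepsilon>0$ and all large $r$, which contradicts (15). ∎

This completes the proofs of Theorem 6 and Theorem 1.

## References

- **[ACF]** H. W. Alt, L. A. Caffarelli, A. Friedman, Variational problems with two phases and their free boundaries, *Trans. Amer. Math. Soc.* 282 (1984), 431–461.
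- **[Be]** C. Bennewitz, A proof of the local Borg–Marchenko theorem, *Comm. Math. Phys.* 218 (2001), 131–132.
- **[BBW]** C. Bennewitz, B. M. Brown, R. Weikard, Inverse spectral and scattering theory for the half-line left-definite Sturm–Liouville problem, *SIAM J. Math. Anal.* 40 (2009), 2105–2131.
- **[dB]** L. de Branges, *Hilbert Spaces of Entire Functions*, Prentice-Hall, 1968.
- **[Ç]** E. Çinlar, Markov additive processes I, II, *Z. Wahrsch. Verw. Gebiete* 24 (1972), 85–121.
- **[DM]** H. Dym, H. P. McKean, *Gaussian Processes, Function Theory, and the Inverse Spectral Problem*, Academic Press, 1976.
- **[E]** J. Eckhardt, Unique solvability of a coupling problem for entire functions, arXiv:1608.07867.
- **[EK]** J. Eckhardt, A. Kostenko, The inverse spectral problem for indefinite strings, *Invent. Math.* 204 (2016), 939–977.
- **[IM]** K. Itô, H. P. McKean, *Diffusion Processes and Their Sample Paths*, Springer, 1965.
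- **[KW]** S. Kotani, S. Watanabe, Krein's spectral theory of strings and generalized diffusion processes, Lecture Notes in Math. 923, Springer, 1982, 235–259.
- **[KL]** M. G. Krein, H. Langer, On some extension problems which are closely connected with the theory of Hermitian operators in a space $\Pi_\kappa$, III, *Beiträge Anal.* 14 (1979), 25–40.
- **[K22]** M. Kwaśnicki, Harmonic extension technique for non-symmetric operators with completely monotone kernels, *Calc. Var. Partial Differential Equations* 61 (2022), no. 202.
- **[K23]** M. Kwaśnicki, Boundary traces of shift-invariant diffusions in half-plane, *Ann. Inst. Henri Poincaré Probab. Stat.* 59 (2023), 411–436; arXiv:1912.00072.
- **[K26]** M. Kwaśnicki, Bell-shaped functions are Poisson kernels, arXiv:2610.01717.
- **[Re]** C. Remling, *Spectral Theory of Canonical Systems*, De Gruyter, 2018.
- **[RY]** D. Revuz, M. Yor, *Continuous Martingales and Brownian Motion*, 3rd ed., Springer, 1999.
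- **[Rg]** L. C. G. Rogers, Wiener–Hopf factorization of diffusions and Lévy processes, *Proc. London Math. Soc.* 47 (1983), 177–191.
- **[Ro]** R. Romanov, Canonical systems and de Branges spaces, arXiv:1408.6022.
- **[T]** H. Tanaka, Note on continuous additive functionals of the 1-dimensional Brownian path, *Z. Wahrsch. Verw. Gebiete* 1 (1963), 251–257.
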